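\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\OF}{\mathfrak o}\newcommand{\p}{\mathfrak p}
\newcommand{\J}{\mathcal J}\newcommand{\K}{\mathcal K}\newcommand{\D}{\mathcal D}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\AI}{\mathcal{AI}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\nn}{\mathbf n}\newcommand{\nb}{\bar{\mathbf n}}\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\diag}{diag}
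\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An explicit form of B\"ocherer's conjecture for Siegel modular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an exact formula relating class group sums of Fourier coefficients of tempered Siegel cusp forms of degree 2 on $\Gamma_0(N)$ to central $L$-values. The level $N$ and the imaginary quadratic field are arbitrary. The formula of Dickson, Pitale, Saha and Schmidt required $N$ to be odd and squarefree, with all its prime factors inert. The main step is the evaluation of the local Bessel integral on the Siegel vectors of any level in any tempered representation of $\mathrm{PGSp}(4,\Q_p)$.
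\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{B\"ocherer's conjecture and its refinements}

Write $S_k(N)$ for the space of Siegel cusp forms of degree 2 and weight $k$ on $\Gamma_0(N)\subset\Sp(4,\Z)$. The Fourier coefficients $a(f,S)$ of $f\in S_k(N)$ are indexed by $\SL(2,\Z)$-classes of positive definite integral binary quadratic forms $S=[a,b,c]=\mat a{b/2}{b/2}c$. The classes of fundamental discriminant $d<0$ make up the class group $\Cl_K$ of $K=\Q(\sqrt d)$, so each character $\Lambda$ of $\Cl_K$ gives a sum
\[
R(f,K,\Lambda)=\sum_{c\in\Cl_K}a(f,c)\Lambda^{-1}(c).
\]
For eigenforms of level one, B\"ocherer \cite{Bo} predicted that $|R(f,K,1)|^2$ is proportional to the central value of the spinor $L$-function twisted by $\chi_d$.

Dickson, Pitale, Saha and Schmidt \cite{DPSS} derived an exact version of this prediction from Liu's refinement \cite{Liu} of the Gan--Gross--Prasad conjecture. Their hypotheses are that $k>2$ and that
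\begin{equation}\label{old}
N\text{ is squarefree},\qquad N\text{ is odd},\qquad\text{every }p\mid N\text{ is inert in }K.
\end{equation}
Furusawa and Morimoto \cite{FM} have since proved Liu's conjecture for tempered representations, and extended the explicit formula to vector valued forms under \eqref{old}. Hsieh and Yamana \cite{HY} treated paramodular forms of squarefree level and their quaternionic analogues, including weight 2. Beyond squarefree level, Pitale, Saha and Schmidt \cite{PSS} obtained a formula for translates of minimal vectors in simple supercuspidal representations.

In this paper we remove all three conditions in \eqref{old}.

\subsection{Bessel periods and the Gan--Gross--Prasad formula}

Let $S$ be the principal form of discriminant $d$, and $\psi$ the standard character of $\Q\backslash\A$. Put
\[
\nn(X)=\mat1X01,\qquad\nb(C)=\mat10C1,\qquad\mm(A,\mu)=\mat A00{\mu\,{}^t\!A^{-1}},\qquad\theta(X)=\psi(\tr SX),
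\]
and let $T=\{\mm(A,\det A):{}^t\!ASA=\det(A)S\}\simeq K^\times$. The Bessel period of a cusp form $\phi$ on $\GSp(4,\A)$, with respect to Tamagawa measures, is
\[
B(\phi,\Lambda)=\int_{\A^\times T(\Q)\backslash T(\A)}\int_{\Sym_2(\Q)\backslash\Sym_2(\A)}\phi(t\nn(X))\Lambda^{-1}(t)\theta^{-1}(X)\,dX\,dt.
\]
Its local counterparts, for a vector $\phi_v$ in a tempered representation $\pi_v$, are
\begin{gather*}
J_0(\phi_v)=\int_{\Q_v^\times\backslash T(\Q_v)}\int_{\Sym_2(\Q_v)}\langle t\nn(X)\phi_v,\phi_v\rangle\Lambda_v^{-1}(t)\theta^{-1}(X)\,dX\,dt,\\
J(\phi_v)=\frac{L(1,\pi_v,\Ad)L(1,\chi_{d,v})}{\zeta_v(2)\zeta_v(4)L(1/2,\pi_v\times\AI(\Lambda_v^{-1}))}\cdot\frac{J_0(\phi_v)}{\langle\phi_v,\phi_v\rangle}.
\end{gather*}
The inner integral is regularized as in \cite{Liu}; at a finite place it is the stable value of the integrals over large lattices. The outer integral converges absolutely. We give volume 1 to $\Sym_2(\Z_p)$, to $\Z_p^\times\backslash T(\Z_p)$ and to $\R^\times\backslash T(\R)$. Define $C_T$ by $dt=C_T\prod_vdt_v$.

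\begin{theorem}[{Furusawa--Morimoto \cite[Theorem 1.2]{FM}}]\label{t:FM}
Let $\pi$ be an irreducible, tempered, cuspidal automorphic representation of $\GSp(4,\A)$ with trivial central character. For $0\ne\phi=\otimes_v\phi_v\in\pi$,
\[
\frac{|B(\phi,\Lambda)|^2}{\langle\phi,\phi\rangle}=\frac{C_T}{S_\pi}\,\frac{\zeta_\Q(2)\zeta_\Q(4)L(1/2,\pi\times\AI(\Lambda^{-1}))}{L(1,\pi,\Ad)L(1,\chi_d)}\prod_vJ(\phi_v).
\]
Here $S_\pi=2$ if the transfer of $\pi$ to $\GL(4)$ is cuspidal, and $S_\pi=4$ otherwise.
\end{theorem}

\subsection{Evaluating the local integrals}\label{s:introlocal}

Fix a prime $p$ and drop it from the notation. Thus $(\pi,V)$ is an irreducible tempered representation of $\GSp(4,\Q_p)$ with trivial central character, $K$ is a quadratic algebra over $\Q_p$, and $\Lambda$ is an unramified character of $K^\times/\Q_p^\times$. Let $\xi$ be the value of $\Lambda$ at a prime of $K$. So $\xi=1$ in the inert case, $\xi=\pm1$ in the ramified case, and $|\xi|=1$ in the split case.

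Let $\Gamma_n$ be the group of $\mat ABCD\in\GSp(4,\Z_p)$ with $C\equiv0\bmod p^n$, and let $V_n=V^{\Gamma_n}$. This space has no preferred vector in general, so we compute
\[
\J_n(\pi,\Lambda)=\sum_vJ_0(v),
\]
where $v$ runs through an orthonormal basis of $V_n$. The answer involves the following data.

\begin{enumerate}
\item The Moy--Prasad depth $\rho$ of $\pi$. If $n\ge2$ and $V_n\ne0$, then $\rho\le n/2-1$.

\item If $\pi$ is a constituent of an unramified principal series $\chi_1\times\chi_2\rtimes\sigma$, the number $\lambda_\pi=\sigma(p)(1+\chi_1(p))(1+\chi_2(p))$.

\item If $\pi$ is generic, its spinor $L$- and $\gamma$-factors. As functions of $\xi=p^{1/2-s}$ we write them as $L(\xi)$ and $\gamma(\xi)=\epsilon_\pi\xi^{a_\pi}L(\xi^{-1})/L(\xi)$, with $\epsilon_\pi=\pm1$. Put $B_n(\xi)=\xi^{2n+1}/\gamma(\xi)$ and
\begin{gather*}
\K_n(\xi)=\frac12\left(\frac{\xi B_n'(\xi)}{B_n(\xi)}+\frac{B_n(\xi)-B_n(\xi)^{-1}}{\xi-\xi^{-1}}\right)\qquad(n\ge2),\\
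\K_1(\xi)=\K_2(\xi)-\frac{|\xi+B_2(\xi)|^2}{2(1+B_2'(0))}.
\end{gather*}
These functions are extended by continuity to $\xi=\pm1$. If $a_\pi>2n$, we set $\K_n=0$ instead.

\item For ramified $K$ and $n\ge3$, the integers $\kappa_n$ given by
\[
\begin{array}{lccccc}\toprule
n&3&4&5&6&\ge7\\\midrule
p\text{ odd}&2&2&2&2&2\\
p=2,\ \ord d=2&1&2&4&4&4\\
p=2,\ \ord d=3&1&2&2&4&8\\\bottomrule
\end{array}
\]

\item For odd $p$, the property of being \emph{singular}. If $\rho=0$, this means that $\pi$ is a subquotient of a Klingen induced representation $\chi\rtimes\tau$ with $\chi$ unramified. If $\rho>0$, represent an unrefined minimal $K$-type of $\pi$ by $\Xi\in\mathfrak{sp}(4,\Q_p)$, using $\psi\circ\tr$. Then $\ord\det\Xi\ge-4(\rho+1)$, and $\pi$ is singular if the inequality is strict.
\end{enumerate}

\begin{theorem}\label{t:local}
Let $n\ge1$ and suppose that $V_n\ne0$. Then $\J_n(\pi,\Lambda)$ equals $\delta$ times the entry in the following table, where $\delta\in\{0,1\}$.
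\[\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}\toprule
K\text{ inert}&n=1&2(1+p^{-1})\\
&n\ge2&2\zeta_p(1)^2\\\midrule
K\text{ split}&n=1&2(1+p^{-2})(1+p^{-1})^{-1}\K_1(\xi)\\
&n\ge2&2\zeta_p(2)\K_n(\xi)\\\midrule
K\text{ ramified}&n=1&2(1+p^{-2})+2\xi\lambda_\pi p^{-1/2}(p+1)^{-1}\\
&n=2,\ \pi\text{ Iwahori-spherical}&2p\,\zeta_p(1)\\
&n=2,\ \text{other }\pi&p\,\zeta_p(1)\\
&n\ge3,\ \rho<n/2-1&2\kappa_n\,p\,\zeta_p(1)\zeta_p(2)\\
&n\ge3,\ \rho=n/2-1&\kappa_{n+1}\,p\,\zeta_p(1)\zeta_p(2)\\\bottomrule
\end{array}
\]
If $K$ is split, then $\delta=1$ if and only if $\pi$ is generic. If $K$ is a field, then $\delta=1$ if and only if $\pi$ has a $(\Lambda,\theta)$-Bessel functional that is non-zero on $V_n$. Outside the case where $p=2$, $K$ is ramified and $n\ge2$, this is equivalent to the following three conditions together.
\begin{enumerate}
\item[\rm(i)] $\pi$ has a $(\Lambda,\theta)$-Bessel functional.
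\item[\rm(ii)] $\epsilon(1/2,\pi\otimes\omega_\xi)=1$, where $\omega_\xi$ is the unramified character with $\omega_\xi(p)=\xi$.
\item[\rm(iii)] If $K$ is ramified, $n\ge2$ and $\rho=n/2-1$, then $\pi$ is singular.
\end{enumerate}
\end{theorem}

Condition (i) is the subject of the local Gross--Prasad theory; see \cite{PT,RS2}. For $n=1$, the inert row with $p$ odd is due to \cite{DPSS}, and test vectors were determined by Pitale and Schmidt \cite{PS}.

For $n\ge2$ we do not compute any matrix coefficients. We project $V_n$ onto a space of partial Bessel vectors, an analogue of the partial Whittaker vectors of Howe and Rodier. On this space the unipotent integral is a constant times the inner product. The minimal $K$-types of Moy and Prasad then determine the level of such a vector. In the split case, Novodvorsky's integral identifies the space with a space of rational functions, and $\K_n$ is its reproducing kernel on the diagonal.

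\subsection{The formula in classical terms}

For an irreducible space $\pi$ of cusp forms on $\GSp(4,\A)$, let $S_k(N)_\pi$ consist of the $f\in S_k(N)$ whose adelization lies in $\pi$. Let $w(K)$ be the number of roots of unity in $K$.

\begin{theorem}\label{t:main}
Let $N\ge1$ and $k\ge2$ be arbitrary. Let $\pi$ be tempered with $S_k(N)_\pi\ne0$, and let $\mathcal B$ be an orthogonal basis of $S_k(N)_\pi$. For every fundamental discriminant $d<0$ and every character $\Lambda$ of $\Cl_K$,
\begin{multline*}
\sum_{f\in\mathcal B}\frac{|R(f,K,\Lambda)|^2}{\langle f,f\rangle}=\frac{2^{4k-3}\pi^{2k+1}}{S_\pi\,(2k-2)!}\,w(K)^2|d|^{k-1}\,\frac{L^N(1/2,\pi\times\AI(\Lambda^{-1}))}{L^N(1,\pi,\Ad)}\\
\times\prod_{p^n\|N}\frac{(1-p^{-2})(1-p^{-4})}{1-\chi_d(p)p^{-1}}\,\J_n(\pi_p,\Lambda_p).
\end{multline*}
The product is over the primes dividing $N$, and its factors are given by Theorem \ref{t:local}.
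\end{theorem}

Since $R(f,K,\Lambda)$ is linear in $f$, the left side is also the maximum of $|R(f,K,\Lambda)|^2/\langle f,f\rangle$ on $S_k(N)_\pi$. For squarefree $N$ we obtain a formula for each newform, in the sense of \cite[\S3.2]{DPSS}.

\begin{theorem}\label{t:sqfree}
Let $N$ be squarefree, $k\ge2$, and $f\in S_k(N)$ a newform generating a tempered representation $\pi$. For all $d$ and $\Lambda$ as above,
\[
\frac{|R(f,K,\Lambda)|^2}{\langle f,f\rangle}=\frac{2^{2k-3}}{S_\pi}\,w(K)^2|d|^{k-1}\frac{L(1/2,\pi\times\AI(\Lambda^{-1}))}{L(1,\pi,\Ad)}\prod_{p\mid N}(1+p^{-1})(1+p^{-2})\,j_p,
\]
where $j_p$ depends as follows on $\pi_p$ and on the value $\xi$ of $\Lambda$ at a prime above $p$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{lccc}\toprule
\text{type}&p\text{ inert}&p\text{ ramified}&p\text{ split}\\\midrule
\mathrm{IIa}&0&(1-\tau\xi)\,|1-\tau\alpha p^{-1/2}|^{-2}&|1-\tau\xi|^2\,|1-\tau\alpha p^{-1/2}|^{-2}\\
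\mathrm{IIIa}&1&1&1\\
\mathrm{VIa}&0&1-\tau\xi&2\\
\mathrm{VIb}&2&1+\tau\xi&0\\\bottomrule
\end{array}
\]
Here $L(s,\pi_p)^{-1}$ equals $(1-\alpha p^{-s})(1-\alpha^{-1}p^{-s})(1-\tau p^{-s-1/2})$ for type {\rm IIa}, and $(1-\tau p^{-s-1/2})^2$ for types {\rm VIa} and {\rm VIb}.
\end{theorem}

For odd $N$ and $k>2$, the inert column is the formula of \cite[Theorem 1.13]{DPSS}.

\begin{remark}
For $k\ge3$, every non-CAP $\pi$ with $S_k(N)_\pi\ne0$ is tempered, by \cite{Ar} and \cite{Ca}; see also \cite[Proposition 8.1]{FM}. For $k=2$ temperedness remains a hypothesis. There is one other limitation. When $4\mid N$ and $d$ is even, the formula holds as stated, but we describe the factor $\delta\in\{0,1\}$ at the prime 2 only by the test vector condition.
\end{remark}

In Section \ref{s:conseq} we deduce a non-vanishing criterion and a bound for $R(f,K,\Lambda)$ that is uniform in the level.

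\subsection{Notations}

Global $L$-functions and $\zeta_\Q$ are completed, while $L^N$ omits the factors at $\infty$ and at the primes dividing $N$. The Petersson norm is
\[
\langle f,f\rangle=[\Sp(4,\Z):\Gamma_0(N)]^{-1}\int_{\Gamma_0(N)\backslash\mathbb H_2}|f(Z)|^2(\det Y)^{k-3}\,dX\,dY.
\]
Types of local representations are named as in \cite{RS1}. The factors $L(\xi)$ and $\gamma(\xi)$ are those of Novodvorsky's integral \cite[\S2.6]{RS1}. The root number in (ii) is the standard one for $\SO(5)$, defined by the doubling method as in \cite{GS}.

\section{The local integral at a finite place}

In this section we prove Theorem \ref{t:local}.

\subsection{Setup and first reductions}

Let $F=\Q_p$, $\OF=\Z_p$, $\p=p\Z_p$ and $G=\GSp(4,F)$, with center $Z$. Within this section $N$, $\bar N$, $M$ denote the groups of all $\nn(X)$, $\nb(C)$, $\mm(A,\mu)$. We use coordinates $X=\mat xyyz$ and $C=\mat{\bar x}{\bar y}{\bar y}{\bar z}$. Thus $\Gamma_n=\bar N(\p^n)M(\OF)N(\OF)$. The group $M$ acts on $N$ by $X\mapsto\mu^{-1}AX\,{}^t\!A$, and dually on binary quadratic forms. The integral forms are given volume 1.

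The number $\J_n=\J_n(\pi,\Lambda)$ depends only on the $M(\OF)$-orbit of $S$. This orbit consists of the primitive forms whose discriminant lies in $d\,\OF^{\times2}$. In the split case we take $S=[0,1,0]$. In the ramified case we take $S$ in the set of Eisenstein forms
\[
\mathcal E=\{[a,b,c]:\ \ord a=1,\ \ord b\ge1,\ \ord c=0\},
\]
and let $t_K\in T$ be the element given by the uniformizer $\mat0c{-a}{-b}$. In all cases the stabilizer of $S$ in $M(\OF)$ is $T(\OF)\sqcup\iota T(\OF)$, where $\iota=\mm(\iota_0,1)$ and $\iota_0\in\GL(2,\OF)$ is a reflection preserving $S$.

For a compact open set $\D$ of forms, let $P_\D$ be the corresponding spectral projection for the unitary action of $N$. It preserves $V$, and $mP_\D m^{-1}=P_{m\D}$ for $m\in M$. If $\D=S+L^\perp$ for a lattice $L\subset N$, then $\vol(\D)\vol(L)=1$ and $P_\D=\vol(L)^{-1}\int_L\theta^{-1}(X)\nn(X)\,dX$.

Let $v\mapsto\bar v$ be the map onto the twisted Jacquet module $\bar V=V_{N,\theta}$. The image of $P_\D v$ is $\bar v$ if $S\in\D$, and $0$ otherwise. Consider the stable integral
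\[
(v,w)=\int_N\langle\nn(X)v,w\rangle\theta^{-1}(X)\,dX.
\]
For large $L$ we have $(v,v)=\vol(L)\|P_{S+L^\perp}v\|^2$. So $(\,,)$ descends to a positive definite inner product on $\bar V$, invariant under $T$ and $\iota$, and $J_0(v)=\int_{Z\backslash T}(tv,v)\Lambda^{-1}(t)\,dt$. For a finite-dimensional $H\subset\bar V^{T(\OF)}$, let $\J(H)$ be the sum of $J_0$ over a basis of $H$ that is orthonormal for $(\,,)$.

Bessel functionals are unique up to scalars \cite[Theorem 6.3.2]{RS2}. If $K$ is a field, $\bar V^{T(\OF)}$ is therefore an orthogonal sum of eigenspaces $\bar V_\Lambda$ of dimension at most one. There is one of these in the inert case, and there are two in the ramified case. The volume of $Z\backslash T$ is 1 or 2 respectively. Hence
\begin{equation}\label{JH}
\J(H)=\begin{cases}
\dim H&\text{if $K$ is inert},\\
2\dim(H\cap\bar V_\Lambda)&\text{if $K$ is ramified and }t_KH=H,\\
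\dim H&\text{if $K$ is ramified and }t_KH\perp H.
\end{cases}
\end{equation}
Each dimension here is 0 or 1.

\begin{lemma}\label{l:sign}
If $K$ is a field and $\bar V_\Lambda\ne0$, then $\iota$ acts on $\bar V_\Lambda$ by $\epsilon(1/2,\pi\otimes\omega_\xi)$.
\end{lemma}

\begin{proof}
We use the standard link between special Bessel models and theta lifts, as in \cite{Fu}. Twisting by $\omega_\xi$, we may assume $\Lambda=1$. Let $\varsigma=\pm1$ be the eigenvalue of $\iota$.

Realize $G/Z$ as $\SO(\mathbb V)$, where $\mathbb V=Fe\oplus\Sym_2(F)\oplus Fe'$. Here $\mm(A,\mu)$ multiplies the isotropic vectors $e,e'$ by $(\det A/\mu)^{\pm1}$, and acts on $\Sym_2(F)$ by $X\mapsto AX\,{}^t\!A/\det A$. Let $\mathbb V_2$ be the orthogonal complement of $S^{-1}$ in $\Sym_2(F)$. Then $T/Z=\SO(\mathbb V_2)$. Since $\iota$ negates $e$, $e'$ and $S^{-1}$, the element $-\iota$ is a reflection in $\mathrm O(\mathbb V_2)$.

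Extend $\pi$ to a representation $\pi^\varsigma$ of $\mathrm O(\mathbb V)$ by letting $-1$ act as $\varsigma$. The Bessel functional is then $\mathrm O(\mathbb V_2)$-invariant. As $\pi^\varsigma$ is self-dual, it is a quotient of the compact induction $\mathrm{ind}_{\mathrm O(\mathbb V_2)N}^{\mathrm O(\mathbb V)}\theta^{-1}$.

This induction is a quotient of $C_c^\infty(\mathbb V^2)$. To see this, restrict functions to the pairs $(v_1,v_2)$ with the same Gram matrix as $(e,S^{-1})$. Then take coinvariants for the translations $v_2\mapsto v_2+tv_1$ against a suitable non-trivial character of $t\in F$. The locus $v_1=0$ contributes nothing. Its complement is a single orbit, which gives the induction.

So $\pi^\varsigma$ occurs in the theta correspondence with $\mathrm{Mp}(4)$. By \cite[Theorem 1.4]{GS}, for split $\mathbb V$ this happens exactly when $\varsigma=\epsilon(1/2,\pi)$.
\end{proof}

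Since $\iota\in\Gamma_n$, conditions (i) and (ii) are necessary for $V_n$ to contain a test vector.

\begin{lemma}\label{l:transfer}
Let $\D\ni S$ be a compact open set of integral forms whose $M(\OF)$-translates are equal or disjoint, and let $M'$ be its stabilizer in $M(\OF)$. Let $W$ be the space of vectors in $P_\D V$ fixed by $M'$ and by $\bar N(\p^n)$. If $P_\D V_n\subset W$, then $\bar V_n=\bar W$ and
\[
\J_n=[M(\OF):M']^{-1}\sum_wJ_0(w),
\]
where $w$ runs through a basis of $W$ that is orthonormal for $\langle\,,\rangle$.
\end{lemma}

\begin{proof}
Let $h=[M(\OF):M']$. The adjoint of $P=P_\D:V_n\to W$ is $P^*w=h^{-1}\sum_{m\in M(\OF)/M'}mw$. Since $P_\D mw=0$ for $m\notin M'$, we have $PP^*=h^{-1}$. Now use $\overline{Pv}=\bar v$.
\end{proof}

\subsection{Filtrations and partial Bessel vectors}

Let $\Delta=\diag(p^{1/2},p^{1/2})$ if $K$ is inert or split, and $\Delta=\diag(p,p^{1/2})$ if $K$ is ramified. Define $\ell(X)$, $\ell(C)$ and $\ell(A)$ as the least valuation of an entry of $\Delta X\Delta$, $\Delta^{-1}C\Delta^{-1}$ and $\Delta A\Delta^{-1}$ respectively. In the ramified case, for example,
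\[
\ell(X)=\min(\ord x+2,\ \ord y+\tfrac32,\ \ord z+1).
\]
Let $N_s$ and $\bar N_s$ be defined by $\ell\ge s$. Let $M_0\subset M(\OF)$ be defined by $\ell(A)\ge0$, and for $s>0$ let $M_s$ be defined by $\ell(A-1)\ge s$ and $\ord(\mu-1)\ge s$. The subscript $s+$ indicates strict inequalities. All these groups are normalized by $M_0$, and by $t_K$ in the ramified case. The character $\theta$ is trivial on $N_{0+}$.

From now on put $r=n/2-1$. If $K$ is inert or split, then $\bar N(\p^n)=\bar N_{2r+}$. If $K$ is ramified, then $\bar N_{2r}/\bar N_{2r+}\simeq\F_p^2$ is generated by
\begin{equation}\label{C12}
C_1=\diag(p^n,0),\qquad C_2=\diag(0,p^{n-1}),
\end{equation}
and $\bar N(\p^n)$ is generated by $\bar N_{2r+}$ and $\nb(C_1)$. Conjugation by $t_K$ exchanges the two factors $\F_p$.

We will often use the identity
\begin{equation}\label{comm}
\nb(C)\,\nn(X)=\nn\big(X(1+CX)^{-1}\big)\ \mm\big((1+XC)^{-1},1\big)\ \nb\big((1+CX)^{-1}C\big).
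\end{equation}
For $j\ge0$ put $\D_j=S+N_{-j}^\perp$, and let $M^{(j)}$ be its stabilizer in $M(\OF)$. An element of $M(\OF)$ carrying a point of $\D_j$ into $\D_j$ lies in $M_0$: in the ramified case it must fix the unique zero of $S\bmod\p$. So the translates of $\D_j$ are equal or disjoint. Let $W_{n,j}$ be the space $W$ of Lemma \ref{l:transfer} for $\D=\D_j$.

\begin{lemma}\label{l:volume}
Suppose that $\bar N(\p^n)\subset\bar N_{2j+}$, and that $(w,w)=\vol(N_{-j})\langle w,w\rangle$ on $W_{n,j}$. Then $\bar V_n=\bar W_{n,j}$ and
\[
\J_n=\vol(M(\OF)\D_j)^{-1}\,\J(\bar V_n).
\]
\end{lemma}

\begin{proof}
For $C\in\bar N(\p^n)$, the map $X\mapsto X(1+CX)^{-1}$ is a measure preserving bijection of $N_{-j}$, and is the identity modulo $N_{0+}$. The last two factors in \eqref{comm} lie in $\Gamma_n$. Hence $\nb(C)$ fixes $P_{\D_j}v$ for $v\in V_n$, and Lemma \ref{l:transfer} applies.
\end{proof}

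We call $K$ \emph{tame} unless it is a ramified extension of $\Q_2$. Counting forms modulo $\p$, or modulo $\p^2$ in the ramified case, gives $\vol(M(\OF)\mathcal E)^{-1}=p\,\zeta_p(1)\zeta_p(2)$ and, for tame $K$,
\begin{equation}\label{vols}
\vol(M(\OF)\D_0)^{-1}=\begin{cases}2\zeta_p(1)^2&\text{(inert)},\\2\zeta_p(2)&\text{(split)},\\2p\,\zeta_p(1)\zeta_p(2)&\text{(ramified)}.\end{cases}
\end{equation}

\begin{lemma}\label{l:tame}
Let $K$ be tame, and let $U$ be the space of vectors in $P_{\D_0}V$ fixed by $T(\OF)M_{0+}$. Then $U\to\bar V^{T(\OF)}$ is bijective, and $(u,u)=\vol(N_0)\langle u,u\rangle$ on $U$. The space $W_{n,0}$ consists of the vectors in $U$ fixed by $\iota$ and by $\bar N(\p^n)$.
\end{lemma}

\begin{proof}
The group $M_{0+}$ is transitive on $\D_0$. In the inert and split cases this is Hensel's lemma, which applies for $p=2$ as well because the polar form of $S$ is unimodular. In the ramified case one completes the square. So $M^{(0)}=\langle\iota\rangle T(\OF)M_{0+}$, which gives the last assertion.

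For $u\in U$ and $i\ge0$, transitivity shows that $\int_{N_{-i}}\langle\nn(X)u,u\rangle\psi(-\tr S'X)\,dX$ is independent of $S'\in\D_0$. Averaging over $S'$ cuts the domain down to $N_0$. This proves the norm identity, and with it injectivity.

Given $h\in\bar V^{T(\OF)}$, choose a lift $v$ fixed by $M'=T(\OF)M_i$ for some $i>0$. The orbit $M'S$ is compact and open. The vector $u=\sum_{m\in T(\OF)M_{0+}/M'}mP_{M'S}v$ lies in $U$. Since $\iota\notin T(\OF)M_{0+}$, the stabilizer of $S$ in this group is $T(\OF)$. So only the identity coset has $S\in mM'S$, and $\bar u=h$.
\end{proof}

Thus Lemma \ref{l:volume} applies with $j=0$ when $K$ is inert or split and $n\ge2$, and when $K$ is tamely ramified and $n\ge3$.

\subsection{Minimal \texorpdfstring{$K$}{K}-types}

For $s\ge0$ there is a point of the standard apartment at which the Moy--Prasad group of depth $s+$ is $G_{s+}=\bar N_{2s+}M_{s+}N_{0+}$. For $s>0$ the group of depth $s$ at this point is $G_s=\bar N_{2s}M_sN_0$. For $n\ge2$ the group $\Gamma_n$ contains $G_{r+}$ for the first choice of $\Delta$. So $V_n\ne0$ implies $\rho\le r$.

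Let $s>0$. Identify the dual of the Lie algebra of $G/Z$ with $\mathfrak{sp}(4,F)$ by the trace form. Through $\psi$, a character of the abelian group $G_s/G_{s+}$ that is trivial on the center corresponds to a coset in $\mathfrak{sp}(4,F)$. We need the following theorem of Moy and Prasad (\cite[Theorem 5.2]{MP1}, \cite[Theorem 3.5]{MP2}). \emph{If such a character occurs in $\pi$ and its coset contains no nilpotent element, then $\rho=s$. Any two cosets of this kind occurring in $\pi$, at any points, have conjugates that meet.}

To exclude nilpotent elements we use the invariant polynomials
\[
\sigma_1(\Xi)=\tr\Xi^2,\qquad\sigma_2(\Xi)=\tfrac14\big(\sigma_1(\Xi)^2-\det2\Xi\big),\qquad\Xi=\mat AY{S'}{-{}^t\!A}.
\]
The coordinates dual to a Chevalley basis are the coefficients of the forms $S'$ and $Y$, together with $2a_{12}$, $2a_{21}$ and $a_{11}\pm a_{22}$. In these coordinates both polynomials have integer coefficients. This is immediate for $\sigma_1$. For $\sigma_2$, note that $\det2\Xi$ is the discriminant of an integral quaternary quadratic form. It is therefore congruent modulo 4 to the square of the Pfaffian of the cross terms, and that Pfaffian is congruent to $\sigma_1$ modulo 2.

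Each monomial in $\sigma_i$ has weight zero for the diagonal torus. Hence $\ord\sigma_i\ge-2i(s+1)$ on a coset of depth $s$, and $\sigma_i$ is constant on the coset up to terms of larger valuation. If equality holds for some $i$, the coset contains no nilpotent element. For odd $p$ the same reasoning applies to $\det\Xi$, so that being singular does not depend on the choices in its definition.

Let $\theta_Y$ denote the character of $G_s/G_{s+}$ equal to $\theta$ on $N_0$, to 1 on $M_s$, and to $\psi(\tr YC)$ on $\bar N_{2s}$. Here $Y=[y_1,y_2,y_3]\in\bar N_{2s+}^\perp$.

\begin{lemma}\label{l:depth}
Let $s>0$. Suppose that $\theta_Y$ occurs in $\pi$ and is non-trivial on $\bar N_{2s}$. Then $\rho=s$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $K$ is a tame field extension.
\item[\rm(b)] $K$ is ramified, and $\theta_Y$ is non-trivial on exactly one of the root groups $\bar x,\bar y,\bar z$.
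\item[\rm(c)] $K$ is split, and $\theta_Y$ is non-trivial on the root group $\bar y$, or on both $\bar x$ and $\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character is represented by $\Xi=\mat0YS0$, for which
\[
\sigma_1=2ay_1+by_2+2cy_3,\qquad\sigma_2=(ay_1-cy_3)^2+(ay_2+by_3)(cy_2+by_1).
\]
In the split case these are $y_2$ and $y_1y_3$, which gives (c).

In the inert case, scale $Y$ to be primitive and reduce modulo $\p$. The polynomial $\sigma_2$ is the resultant of $S$ and $[y_3,-y_2,y_1]$. If it vanishes, the second form is a non-zero multiple of the irreducible form $S$. Then $\sigma_1$ is a non-zero multiple of $d$.

In the ramified case we may replace $b$ by 0 without changing the coset. If $2s\notin\Z$, we may take $y_1=y_3=0$, and then $\sigma_2=acy_2^2$. If $2s\in\Z$, we may take $y_2=0$, and then $\sigma_1=2(ay_1+cy_3)$ and $\sigma_2=(ay_1-cy_3)^2$. This gives (b) and the rest of (a).
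\end{proof}

\subsection{The inert and tamely ramified cases}\label{s:tame}

Let $K$ be a tame field extension. Then
\begin{equation}\label{descent}
\bar N_{2\rho+}\text{ acts trivially on }U.
\end{equation}
Otherwise, for some $s>\rho$, some $u\in U$ is fixed by $\bar N_{2s+}$ but not by $\bar N_{2s}$. It is then a sum of eigenvectors of $G_s$ with characters $\theta_Y$, and one of these is non-trivial on $\bar N_{2s}$. This contradicts Lemma \ref{l:depth}(a).

Suppose that $K$ is inert and $n\ge2$, or that $K$ is ramified, $n\ge3$ and $\rho<r$. Then $\bar N(\p^n)\subset\bar N_{2\rho+}$, so $W_{n,0}=U^\iota$. By Lemmas \ref{l:sign} and \ref{l:tame}, $\bar V_n$ is the sum of the lines $\bar V_\Lambda$ for which (i) and (ii) hold. The theorem now follows from Lemma \ref{l:volume}, \eqref{JH} and \eqref{vols}.

Suppose next that $K$ is ramified, $n\ge3$ and $\rho=r$. The group $\bar N_{2r}$ acts on $U^\iota\subset V^{G_{r+}}$ through characters $\theta_Y$ with $y_2=0$. Averaging over the two factors in \eqref{C12} gives commuting orthogonal projections $E_1,E_2$ of $U^\iota$. They are exchanged by $t_K$, and $W_{n,0}=E_1U^\iota$. A vector fixed by both is fixed by $G_{(r-1/4)+}$, so $E_1E_2=0$. Thus $t_K\bar V_n\perp\bar V_n$, and \eqref{JH} gives the stated value with $\delta=\dim E_1U^\iota$.

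For these characters $\det\Xi=ay_1\cdot cy_3$. So $E_1+E_2$ is the identity on $U^\iota$ if $\pi$ is singular, and is zero otherwise. This proves the criterion for $\delta=1$.

\subsection{The split case}\label{s:split}

A non-generic tempered representation has no split Bessel functional \cite{PT,RS2}, so that $J_0=0$. Assume therefore that $\pi$ is generic, and let $n\ge2$.

Put $t(u)=\diag(u,1,1,u)$. Take the Borel subgroup whose simple root groups have coordinates $y$ and $\bar z$. Its other root groups have coordinates $x$ and $a_{12}$. Let $\mathcal W$ be a Whittaker functional for the character $\psi(y+\bar z)$. In these coordinates Novodvorsky's integral reads
\[
Z_v(\xi)=\int_{F^\times}\int_F\mathcal W\big(t(u)\,\nn(\diag(0,z))\,v\big)|u|^{s-3/2}\,dz\,d^\times u,\qquad\xi=p^{1/2-s}.
\]
By \cite[\S2.6]{RS1}, the functions $Z_v$ make up $L(\xi)\C[\xi^{\pm1}]$. The Weyl element in the functional equation lies in $\iota T(\OF)$, so
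\begin{equation}\label{FE}
Z_{\iota v}(\xi)=\gamma(\xi)^{-1}Z_v(\xi^{-1}).
\end{equation}
As $\pi$ is tempered and self-dual, $L(\xi)=\prod_i(1-\beta_i\xi)^{-1}$ has real coefficients, and $|\beta_i|\le p^{-1/2}$.

For $|\xi|=1$, the map $v\mapsto Z_v(\xi)$ is a non-zero Bessel functional with $\Lambda(t(p))=\xi^{-1}$. Uniqueness gives $J_0(v)=c(\xi)|Z_v(\xi)|^2$ with a continuous real function $c$. By Fourier inversion on $T/ZT(\OF)\simeq\Z$,
\begin{equation}\label{planch}
(v,w)=\int_{|\xi|=1}c(\xi)Z_v(\xi)\overline{Z_w(\xi)}\,\frac{d\xi}{2\pi i\xi}\qquad(v,w\in V^{T(\OF)}).
\end{equation}
With Lemma \ref{l:tame}, this shows that $u\mapsto Z_u$ is a bijection from $U$ to $L(\xi)\C[\xi^{\pm1}]$. Let $U^{(m)}$ be the subspace of $U$ fixed by $\bar N(\p^m)$.

\begin{lemma}\label{l:split}
\begin{enumerate}
\item[\rm(a)] Let $m\ge n$ and $u\in U$. Then $u\in U^{(m)}$ if and only if $\xi^mZ_u$ and $\xi^mZ_{\iota u}$ are regular at $0$.
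\item[\rm(b)] The function $c(\xi)$ is constant.
\item[\rm(c)] If $a_\pi\le2n$, then $B_n$ is regular at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $u\in U$ is fixed by the root elements with $a_{12}\in\p$. Moving such an element to the left multiplies the integrand of $Z_u$ by $\psi(-a_{12}z)$. So only $z\in\p^{-1}$ contributes, and these $z$ act trivially on $u$. Therefore
\begin{equation}\label{series}
Z_u(\xi)=p\sum_{i\in\Z}\mathcal W(t(p^i)u)\,p^i\xi^i.
\end{equation}
Let $Q_m$ be the average over the root elements with $\bar z\in\p^m$. Let $Q_m'=\iota Q_m\iota$ be the average over $\bar x\in\p^m$. Applying $Q_m$ to $u$ removes the terms with $i<-m$ from \eqref{series}. This proves the ``only if'' part of (a).

Let $m>n$ and $s=m/2-1$, so that $s>\rho$ and $\bar N_{2s}=\bar N(\p^{m-1})$. The space $U^{(m)}$ is fixed by $G_{s+}$. It is stable under $Q_{m-1}$ and $Q_{m-1}'$, because $G_s/G_{s+}$ is abelian, $M_{0+}$ centralizes $\bar N_{2s}/\bar N_{2s+}$, and $T(\OF)$ normalizes each root group. Lemma \ref{l:depth}(c) now gives
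\begin{equation}\label{QQ}
(1-Q_{m-1})(1-Q'_{m-1})U^{(m)}=0,\qquad Q_{m-1}Q'_{m-1}U^{(m)}=U^{(m-1)}.
\end{equation}
For $u\in U^{(m)}$, the zeta integral of $(1-Q_{m-1})u$ is the $\xi^{-m}$ term of $Z_u$. Suppose this term vanishes for both $u$ and $\iota u$. By injectivity $u$ is fixed by $Q_{m-1}$ and $Q'_{m-1}$, so $u\in U^{(m-1)}$. Descending induction proves (a).

Let $u_m\in U$ have zeta integral $\xi^{-m}$. For all large $m$, part (a) and \eqref{FE} give $u_m\in U^{(m)}$, and then $Q_{m-1}u_m=0$. So these $u_m$ are mutually orthogonal. By \eqref{planch}, all non-constant Fourier coefficients of $c$ vanish. This is (b).

If $a_\pi\le2n$, the vector with zeta integral $\xi^{-n-1}L(\xi)$ lies in $U^{(n+1)}$, by (a) and \eqref{FE}. Its image under $1-Q_n$ is $u_{n+1}$. By \eqref{QQ}, $u_{n+1}$ is fixed by $Q_n'$. Hence $\xi^nZ_{\iota u_{n+1}}=B_n$ is regular at $0$.
\end{proof}

By part (a) and \eqref{FE}, the map $v\mapsto\xi^nZ_v$ identifies $\bar V_n$ with
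\[
\mathcal F_n=\{P(\xi)L(\xi):\ P\in\C[\xi],\ P(\xi)=\epsilon_\pi\xi^{2n-a_\pi}P(\xi^{-1})\}.
\]
By part (b), $\J(\bar V_n)=\sum_i|\varphi_i(\xi)|^2$, where $(\varphi_i)$ is a basis of $\mathcal F_n$ that is orthonormal on the unit circle. This sum is zero if $a_\pi>2n$.

Otherwise, part (c) shows that $B=B_n$ is a Blaschke product of degree $2n+1-a_\pi$. The space $\{PL:\deg P\le2n-a_\pi\}$ is then the orthogonal complement of $BH^2$ in the Hardy space $H^2$. Its reproducing kernel is
\[
k(\xi,\xi')=\frac{1-B(\xi)\overline{B(\xi')}}{1-\xi\overline{\xi'}}.
\]
Inside it, $\mathcal F_n$ is the fixed space of the unitary involution $\varphi(\xi)\mapsto\xi^{-1}B(\xi)\varphi(\xi^{-1})$. Using $B(\xi^{-1})=B(\xi)^{-1}$, we get for $|\xi|=1$
\[
\J(\bar V_n)=\tfrac12\big(k(\xi,\xi)+\xi^{-1}B(\xi)\,k(\xi^{-1},\xi)\big)=\K_n(\xi).
\]
Lemma \ref{l:volume} and \eqref{vols} give $\J_n=2\zeta_p(2)\K_n(\xi)$.

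\subsection{The ramified dyadic case}\label{s:dyadic}

Let $p=2$, let $K$ be ramified, and let $n\ge3$. We apply Lemma \ref{l:volume} with $j=r-\frac12=(n-3)/2$. Note that $M_r\subset M^{(j)}\subset M_0=M_{0+}$.

We first compute the volume. Write an element of $\mathcal E$ as $[2a',2b',c]$. If $b'$ is odd, then $\ord d=2$ and the orbit is determined by $a'c\bmod4$. If $b'$ is even, then $\ord d=3$ and the orbit is determined by $2(b'/2)^2-a'c\bmod8$. For $n=3,\dots,7$, the set $\D_j$ prescribes $(a,b,c)$ modulo
\[
(4,2,2),\quad(4,4,2),\quad(8,4,4),\quad(8,8,4),\quad(16,8,8).
\]
It follows that $M(\OF)\D_j$ fills a proportion $1/\kappa_n$ of $M(\OF)\mathcal E$. So
\begin{equation}\label{voldy}
\vol(M(\OF)\D_j)^{-1}=\kappa_n\,p\,\zeta_p(1)\zeta_p(2).
\end{equation}

Let $W$ be the space of vectors in $P_{\D_j}V$ fixed by $M^{(j)}$ and $\bar N_{2r+}$. By \eqref{comm}, and because $M_{0+}$ centralizes $\bar N_{2r}/\bar N_{2r+}$, the group $\bar N_{2r}$ acts on $W$. Write $W=\bigoplus W_{\pm\pm}$ according to the eigenvalues of $\nb(C_1)$ and $\nb(C_2)$. Then $W_{n,j}=W_{++}\oplus W_{+-}$. The element $t_K$ preserves $W_{++}$ and exchanges $W_{+-}$ with $W_{-+}$. Put
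\[
\mathcal A=\{X\in N_{-r}:\ \theta(mX)=\theta(X)\text{ for all }m\in M^{(j)}\}.
\]

\begin{lemma}\label{l:dyadic}
For $w,w'\in W$, the function $\Phi(X)=\langle\nn(X)w,w'\rangle$ is supported on $\mathcal A$. The index $[\mathcal A:N_{-j}]$ equals $\kappa_{n+1}/\kappa_n$. If $X\in\mathcal A\smallsetminus N_{-j}$, then $\nn(X)$ preserves $W$ and reverses both signs.
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be the columns of $X$. If $C$ has the single non-zero entry $t$, in position $(l,l)$, then $\theta(XCX)=\psi(t\,S(X_l))$. Since $S$ is Eisenstein,
\begin{equation}\label{aniso}
\ord S(u_1,u_2)=\min(2\ord u_1+1,\ 2\ord u_2).
\end{equation}
Suppose that $\ell(X)=-i$, with the minimum attained in column $l$. By \eqref{aniso}, if such a $C$ has $\ell(C)=2i$, then $\ord(t\,S(X_l))=-1$. So $\theta(XCX)=-1$.

If $i>r$, this $\nb(C)$ fixes $w'$, and the last two factors in \eqref{comm} fix $w$. Also $X(1+CX)^{-1}\equiv X-XCX$ modulo $N_{0+}$, with $XCX\in N_0$. Hence $\Phi(X)=-\Phi(X)=0$. If $X\in N_{-r}$ and $m\in M^{(j)}$, then $mX-X\in N_{-j}$, so $\Phi(X)=\Phi(mX)=\theta(mX-X)\Phi(X)$. This proves the first assertion.

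The map $m\mapsto(X\mapsto\theta(mX-X))$ is a homomorphism from $M^{(j)}$ to the dual of $N_{-r}/N_{-j}$. The annihilator of its image is $\mathcal A/N_{-j}$. The image itself corresponds to the $M(\OF)$-translates of $\D_r$ inside $\D_j$. So $[\mathcal A:N_{-j}]=\vol(M(\OF)\D_j)/\vol(M(\OF)\D_r)=\kappa_{n+1}/\kappa_n$.

Finally let $X\in\mathcal A\smallsetminus N_{-j}$. We claim that $\ell(X)=-r$ is attained in both columns. If $r\notin\Z$, it is attained at $y$. If $r\in\Z$, scaling $X$ by $1+2^r$ gives $\psi(2^r(ax+cz))=1$, so it is attained at both $x$ and $z$. The vector $\nn(X)w$ is fixed by $M^{(j)}$, by the definition of $\mathcal A$. For $C\in\bar N_{2r}$, identity \eqref{comm} gives $\nb(C)\nn(X)w=\theta(-XCX)\nn(X)\nb(C)w$. The scalar is 1 on $\bar N_{2r+}$, and is $-1$ at $C_1$ and at $C_2$.
\end{proof}

The lemma shows that $(w,w)=\vol(N_{-j})\langle w,w\rangle$ on $W_{n,j}$, so Lemma \ref{l:volume} applies. If $W_{++}\ne0$, then $G_{(r-1/4)+}$ has a fixed vector and $\rho<r$. If $W_{+-}\ne0$, then $\rho=r$ by Lemma \ref{l:depth}(b).

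Thus for $\rho<r$ the space $\bar V_n=\bar W_{++}$ is stable under $t_K$, and $\J(\bar V_n)=2\delta$. For $\rho=r$ we have $\bar V_n=\bar W_{+-}$ and $t_K\bar V_n=\bar W_{-+}$. By Lemma \ref{l:dyadic}, these two spaces are orthogonal if $\kappa_{n+1}=\kappa_n$, and equal if $\kappa_{n+1}=2\kappa_n$. So $\J(\bar V_n)=\delta\,\kappa_{n+1}/\kappa_n$. With \eqref{voldy}, this proves the theorem in the present case.

\subsection{The ramified case at level \texorpdfstring{$p^2$}{p2}}\label{s:p2}

Let $K$ be ramified, with $p$ arbitrary, and suppose $V_2\ne0$. The group $\mathcal G$ generated by $\bar N_0$, $M_0$ and $N_0$ is a conjugate of the paramodular group of level $\p$. Its quotient by $G_{0+}$ contains two commuting copies of $\SL(2,\F_p)$. The first has root groups $x,\bar x$, the second has root groups $z,\bar z$, and $t_K$ exchanges them.

On $V^{G_{0+}}$ we have $P_{\D_0}=\Psi_1\Psi_2$, where $\Psi_i$ projects onto the Whittaker vectors for the $i$-th copy. Let $E_i$ now be the projection onto the Steinberg isotypic part for that copy. A Borel-fixed unit vector in the Steinberg representation has matrix coefficient $-1/p$ on the big cell. So if $u$ is fixed by the lower Borel subgroup of the $i$-th copy, then
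\begin{equation}\label{steinberg}
\Psi_iu=\Psi_iE_iu,\qquad\|\Psi_iu\|^2=\frac{p+1}{p^2}\|E_iu\|^2.
\end{equation}
Let $U_0$ be the space of vectors in $\Psi_1\Psi_2V^{G_{0+}}$ fixed by $M^{(0)}$. It is stable under $t_K$, $E_1$ and $E_2$, and lies in $W_{3,0}$. By Lemmas \ref{l:tame} and \ref{l:dyadic},
\begin{equation}\label{U0}
(u,u)=p^4\langle u,u\rangle\qquad(u\in U_0).
\end{equation}

Apply Lemma \ref{l:transfer} with $n=2$ and $\D=\{[a',b',c']:a',b'\in\p,\ c'\in\OF^\times\}$. Its hypothesis holds because $N(\p^{-1})$ conjugates $\bar N(\p^2)$ into $\Gamma_2$. The stabilizer of $\D$ is $M_0$, of index $p+1$. The space $W$ consists of the vectors in $V^{G_{0+}}$ that are fixed by the diagonal torus and by the root group $\bar x$, and have average zero over the root group $z$.

The torus permutes the non-trivial characters of the last group transitively. So \eqref{steinberg} and \eqref{U0} give $(w,w)=p^4\cdot\frac{p+1}{p^2}\cdot\frac1{p-1}\|E_1w\|^2$ for $w\in W$. Since $E_1$ preserves $W$,
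\[
\J_2=p\,\zeta_p(1)\,\J(\bar V_2).
\]
Moreover $\Psi_1\Psi_2W=E_1U_0$. Indeed, given $u\in E_1U_0$, average it over the root group $\bar x$ and then over the torus. The result $w$ lies in $W$, and $\Psi_1\Psi_2w=\frac{p+1}{p^2(p-1)}u$. Hence $\bar V_2=\overline{E_1U_0}$.

If $\pi$ is Iwahori-spherical, it embeds in an unramified principal series. Then only trivial and Steinberg factors occur in $V^{G_{0+}}$. So $E_1U_0=U_0$ is stable under $t_K$, and $\J(\bar V_2)=2\delta$. Otherwise $E_1E_2=0$, so $t_K\bar V_2\perp\bar V_2$ and $\J(\bar V_2)=\delta$.

It remains to prove the criterion for $\delta$ when $p$ is odd. Here $U_0=U^\iota$ by \eqref{descent}. There are two double cosets of $G$ modulo the Klingen parabolic and $\mathcal G$. If $\chi$ is unramified, each contributes to $(\chi\rtimes\tau)^{G_{0+}}$ a representation on which one copy of $\SL(2,\F_p)$ acts by a multiple of $1\oplus\mathrm{St}$. So if $\pi$ is singular, then $U_0=E_1U_0+E_2U_0$, and (i) and (ii) imply $\delta=1$.

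Conversely, suppose $E_1\ne0$. Then $V$ has a non-zero vector fixed by the pro-unipotent radical of a Klingen parahoric and by all $\diag(u,1,u^{-1},1)$ with $u\in\OF^\times$. By \cite[Proposition 6.7]{MP2}, the vectors fixed by this radical inject into the Jacquet module along the Klingen parabolic. That module therefore has a quotient $\chi\otimes\tau$ with $\chi$ unramified, and $\pi$ is singular.

\subsection{Level \texorpdfstring{$p$}{p}}\label{s:p1}

Suppose $V_1\ne0$. Then $\pi$ is of type I, IIa, IIIa, VIa or VIb. We use the notation of \cite[\S2.3]{DPSS}. Thus $I\subset\Gamma_1$ is an Iwahori subgroup, $s_0,s_1,s_2$ are the simple affine reflections, and $\Gamma_1=I\sqcup Is_1I$. We write $e_i$ for the characteristic function of $Is_iI$ and put $d_i=(1+e_i)/(p+1)$. The Atkin--Lehner element $\eta$ commutes with $e_1$ and exchanges $e_0$ with $e_2$.

The group $\eta\,\GSp(4,\OF)\eta^{-1}$ contains $\Gamma_1$ and $N(\p^{-1})$. Its quotient by $\Gamma_1$ is the set of Lagrangian planes in $\F_p^4$. For integral $X$, the double coset $\Gamma_1\nn(X/p)\Gamma_1$ depends only on the rank $i$ of $X\bmod\p$; let $R_i$ be its Hecke operator. Then $R_1$ is the adjacency operator of a generalized quadrangle of order $(p,p)$, and $R_2=e_0e_1e_0$. We get an orthogonal decomposition $V_1=V^0\oplus V^+\oplus V^-$, on whose summands $(R_1,R_2)$ acts by
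\[
(p^2+p,\ p^3),\qquad(p-1,\ -p),\qquad(-p-1,\ p).
\]
Here $V^0=\eta V^{\GSp(4,\OF)}$. The matrix coefficients of $e_0e_1e_0$ in \cite[\S2.4]{DPSS}, which are valid for all $p$, give the first two rows of the following table. The last row follows from \cite[Table A.15]{RS1}.
\begin{equation}\label{dims}
\begin{array}{lccccc}\toprule
&\mathrm I&\mathrm{IIa}&\mathrm{IIIa}&\mathrm{VIa}&\mathrm{VIb}\\\midrule
\dim V^+&2&1&1&1&0\\
\dim V^-&1&0&1&0&1\\
\dim(1-d_0)(1-d_2)V^I&2&1&2&1&1\\\bottomrule
\end{array}
\end{equation}
We also need the following facts for a field $K$, from \cite[Theorem 6.2.2]{RS2}. Types I and IIIa have a Bessel functional for every $\Lambda$. With $\tau$ as in Theorem \ref{t:sqfree}, types IIa and VIa have one exactly when $\Lambda\ne\omega_\tau\circ N_{K/F}$. Type VIb has one exactly when $\Lambda=\omega_\tau\circ N_{K/F}$.

\subsubsection*{Inert and split $K$}
Let $\chi=1$ if $K$ is split and $\chi=-1$ if $K$ is inert. For $v\in V_1$, Lemma \ref{l:tame} gives
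\[
(v,v)=\sum_{X\in\Sym_2(\F_p)}\theta^{-1}(X/p)\langle\nn(X/p)v,v\rangle.
\]
The form $S$ has $1+\chi$ zeros on $\mathbb P^1(\F_p)$. So the character sums over the matrices of rank 1 and of rank 2 are $p\chi-1$ and $-p\chi$. Inserting the eigenvalues of $R_1$ and $R_2$, we find
\begin{equation}\label{levelp}
(v,v)=(1+\chi)\frac{1+p^{-2}}{1+p^{-1}}\|v^+\|^2+(1-\chi)(1+p^{-1})\|v^-\|^2.
\end{equation}
In the inert case $\J_1=2(1+p^{-1})\dim V^-$. By \eqref{dims}, $\dim V^-=1$ exactly when a Bessel functional exists.

In the split case, let $\pi$ be generic. For $v\in V_1$, formula \eqref{series} holds without the factor $p$, and shows that $\xi Z_v\in\mathcal F_1$. For types I, IIa, IIIa, VIa the pair $(a_\pi,\epsilon_\pi)$ is $(0,1)$, $(1,-\tau)$, $(2,1)$, $(2,1)$. So $\dim\mathcal F_1=\dim V^+$, and $\bar V_1$ corresponds to all of $\mathcal F_1$.

Now $\xi\mathcal F_1=\{\varphi\in\mathcal F_2:\varphi(0)=0\}$. We have $B_2(0)=0$, since $a_\pi+\deg L^{-1}=4$. So evaluation at 0 on $\mathcal F_2$ is represented by $\frac12(1+\xi^{-1}B_2(\xi))$, whose squared norm is $\frac12(1+B_2'(0))$. Removing this direction from $\mathcal F_2$ gives $\J(\bar V_1)=\K_1(\xi)$. The value of $\J_1$ follows from \eqref{levelp}.

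\subsubsection*{Ramified $K$}
The Iwahori subgroup $I'=\bar N_0M_0N_{0+}$ is normalized by $t_K$. It equals $gIg^{-1}$ with $g=s_1s_0s_1$. For $v\in V_1$, let $v'$ be its average over $I'$. This is also its average over $N_{0+}$, so $v$ and $v'$ have the same image in $\bar V$. By \eqref{steinberg} and \eqref{U0}, $(u,u)=(p+1)^2\|E_1E_2u\|^2$ for $u\in V^{I'}$. Hence
\[
J_0(v)=2(p+1)^2\big\|\tfrac12(1+\xi t_K)E_1E_2v'\big\|^2.
\]
Conjugation by $g^{-1}$ turns the projection in this formula into
\[
E=\tfrac12(1+\xi\eta)(1-d_0)(1-d_2),
\]
and $g^{-1}v'=p^{-3}e_1e_0e_1v=p^{-2}e_1e_0v$.

Let $\Sigma$ be the unitary involution of $V_1$ that is $-1$ on $V^+$ and $+1$ on $V^0\oplus V^-$. Since $Ee_0=-E$ and $EV^0=0$, we have $Ee_1e_0v=-ER_2v=-pE\Sigma v$. Therefore
\begin{equation}\label{ramp}
J_0(v)=2(1+p^{-1})^2\|E\Sigma v\|^2,\qquad\J_1=2(1+p^{-1})^2\tr(Ed_1\,|\,V^I).
\end{equation}
The space $E_1E_2V^{I'}$ injects into $\bar V^{T(\OF)}$. By \eqref{dims} and the facts following it, the two spaces have the same dimension. So $E\ne0$ exactly when $\pi$ has a $(\Lambda,\theta)$-Bessel functional.

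We compute the trace on the full principal series, in the standard basis $f_w$ indexed by the finite Weyl group. The vector $e_if_w$ is a combination of $f_w$ and $f_{w\bar s_i}$, and $\eta f_w$ is a multiple of $f_{w\bar\eta}$, where the bar denotes the linear part. The eight subproducts of $\bar s_0\bar s_2\bar s_1$ are distinct, and the full product is $\bar\eta$. So the trace of a subproduct of $e_0e_2e_1$ involves only diagonal entries. After multiplication by $\eta$, only the full product can have non-zero trace.

The diagonal entry of $e_i$ at $f_w$ is $p-1$ or $0$, according to the sign of the image under $w$ of the gradient of the $i$-th simple affine root. As $w$ varies, the set of $i$ with entry $p-1$ runs through
\[
\{0\},\ \{2\},\ \{0,1\},\ \{1,2\},\ \{1\},\ \{1\},\ \{0,2\},\ \{0,2\}.
\]
This gives
\[
\tr\big((p-e_0)(p-e_2)\big)=2(p+1)^2,\qquad\tr\big((p-e_0)(p-e_2)(1+e_1)\big)=2(p+1)(p^2+1).
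\]
The operator $T_{1,0}=e_2e_1e_2\eta$ belongs to the double coset of $\diag(p,p,1,1)$. Its eigenvalues are $p^{3/2}$ times the four spinor Satake parameters, each taken twice. So $\tr(\eta e_0e_2e_1)=\tr T_{1,0}=2p^{3/2}\lambda_\pi$.

We conclude that on the principal series $E$ has rank one, and
\[
\tr(Ed_1)=\frac{(p+1)(p^2+1)+\xi p^{3/2}\lambda_\pi}{(p+1)^3}.
\]
The same value holds on the unique constituent where $E\ne0$. Substituting in \eqref{ramp} gives the entry in the table. That entry is non-zero whenever a Bessel functional exists: for type I because $|\lambda_\pi|\le4$, and for the other types by \eqref{tab} below. This completes the proof of Theorem \ref{t:local}.\qed

\section{Global results}

\subsection{From Bessel periods to Fourier coefficients}

Let $f\in S_k(N)_\pi$ have adelization $\phi$, and let $h_K=|\Cl_K|$. As in \cite[\S\S3.1, 3.3, 3.4]{DPSS},
\[
B(\phi,\Lambda)=\frac{2e^{-2\pi\tr S}}{h_K}R(f,K,\Lambda),\qquad\langle\phi,\phi\rangle=\frac{\langle f,f\rangle}{\zeta_\Q(2)\zeta_\Q(4)},\qquad C_T=\frac{w(K)}{h_K}.
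\]
The proofs use only strong approximation and the invariance of $\phi$ under the integral points of the Siegel parabolic. They are therefore valid for every $N$. For $p\nmid N$ we have $J(\phi_p)=1$, including when $p\mid2d$, by \cite[Theorem 2.1]{DPSS}. At the real place,
\[
J(\phi_\infty)=2^{2k}|d|^{k-3/2}e^{-4\pi\tr S}.
\]
This is proved in \cite[\S3.5]{DPSS} for $k>2$, and the computation in \cite{HY} includes $k=2$. Finally, the class number formula reads $2h_K=w(K)|d|^{1/2}L(1,\chi_d)$. So if $\phi$ is factorizable, Theorem \ref{t:FM} gives
\begin{equation}\label{global}
\frac{|R(f,K,\Lambda)|^2}{\langle f,f\rangle}=\frac{2^{2k-3}}{S_\pi}w(K)^2|d|^{k-1}\frac{L(1/2,\pi\times\AI(\Lambda^{-1}))}{L(1,\pi,\Ad)}\prod_{p\mid N}J(\phi_p).
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
Adelization identifies $S_k(N)_\pi$ with $\bigotimes_{p^n\|N}\pi_p^{\Gamma_n}$. The sum in the theorem does not depend on $\mathcal B$, so we may use a tensor product of local orthonormal bases. Sum \eqref{global} over this basis. The local $L$-factors of $\pi_p$ in $J(\phi_p)$ cancel the corresponding Euler factors. The quotient of the archimedean $L$-factors is $2^{2k}\pi^{2k+1}/(2k-2)!$, and the formula follows.
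\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sqfree}]
By \eqref{global}, we must show that $J(\phi_p)=(1+p^{-1})(1+p^{-2})j_p$. Take $\phi_p$ to be a unit vector. For types IIa, VIa and VIb it spans $V_1$, so $J_0(\phi_p)=\J_1$.

For type IIIa, $\phi_p$ is one of two orthogonal eigenvectors of $T_{1,0}$, and $\eta$ exchanges their lines \cite[\S2.4]{DPSS}. Here $\Sigma=p^{-1}e_0e_1e_0=p^{-1}\eta T_{1,0}$ also exchanges these lines. So $\|\phi_p^+\|^2=\|\phi_p^-\|^2=\frac12$. Since $E\eta=\xi E$, the two vectors also give the same value in \eqref{ramp}. Thus $J_0(\phi_p)=\frac12\J_1$ for every $K$.

It remains to simplify $\J_1$. For types IIIa, VIa and VIb write $L(\xi)^{-1}=(1-\alpha p^{-1}\xi)(1-\alpha^{-1}p^{-1}\xi)$, with $\alpha=\tau$ in the last two cases. In the generic split case $\mathcal F_1$ is spanned by one function $\varphi$, namely $(1-\tau\xi)L(\xi)$ for IIa and $L(\xi)$ otherwise. So $\K_1(\xi)=|\varphi(\xi)|^2/\|\varphi\|^2$. The norm is given by the Askey--Wilson integral at $q=0$,
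\[
\int_{|\xi|=1}\frac{(1-\xi^2)(1-\xi^{-2})}{\prod_{i=1}^4(1-\beta_i\xi)(1-\beta_i\xi^{-1})}\,\frac{d\xi}{2\pi i\xi}=\frac{2(1-\beta_1\beta_2\beta_3\beta_4)}{\prod_{i<j}(1-\beta_i\beta_j)},
\]
where the parameters of $L$ are completed by $\beta_4=-\tau$ for IIa, and by $(\beta_3,\beta_4)=(1,-1)$ otherwise. Put $D_\pi=|1-\tau\alpha p^{-3/2}|^2$ for IIa, and $D_\pi=|1-\alpha^2p^{-2}|^2$ otherwise. When $\delta=1$ we obtain
\begin{equation}\label{tab}\renewcommand{\arraystretch}{1.3}
\begin{array}{lcc}\toprule
&\mathrm{IIa}&\mathrm{IIIa,\ VIa,\ VIb}\\\midrule
\lambda_\pi&\alpha+\alpha^{-1}+\tau(p^{1/2}+p^{-1/2})&(\alpha+\alpha^{-1})(p^{1/2}+p^{-1/2})\\
L(1,\pi_p,\Ad)&\zeta_p(1)\zeta_p(2)D_\pi^{-1}|1-\alpha^2p^{-1}|^{-2}&\zeta_p(1)\zeta_p(2)D_\pi^{-1}\\
\J_1\text{, ramified}&2(1+p^{-1})^{-1}D_\pi&2|1+\xi\alpha p^{-1}|^2\\
\J_1\text{, split}&(1-p^{-1})D_\pi|1+\tau\alpha p^{-1/2}|^2|\varphi(\xi)|^2&2(1-p^{-1})D_\pi|\varphi(\xi)|^2\\\bottomrule
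\end{array}
\end{equation}
In the ramified case, $\delta=1$ means $\xi=-\tau$ for IIa and VIa, and $\xi=\tau$ for VIb. The factor $L(1/2,\pi_p\times\AI(\Lambda_p^{-1}))$ is $L(1)L(-1)$, $L(\xi)$ or $|L(\xi)|^2$ in the inert, ramified or split case. Substituting into the definition of $J(\phi_p)$, and using $\zeta_p(1)/\zeta_p(4)=(1+p^{-1})(1+p^{-2})$, we get the stated values of $j_p$.
\end{proof}

\subsection{Some consequences}\label{s:conseq}

Let $\pi$, $N$, $k$, $K$ and $\Lambda$ be as in Theorem \ref{t:main}.

\subsubsection*{Non-vanishing}
\begin{corollary}
Suppose that every prime dividing $N$ is inert in $K$. Then $R(f,K,\Lambda)\ne0$ for some $f\in S_k(N)_\pi$ if and only if $L(1/2,\pi\times\AI(\Lambda^{-1}))\ne0$ and, for each $p\mid N$, the representation $\pi_p$ has root number $1$ and a $(1,\theta)$-Bessel functional.
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:main} with the inert rows of Theorem \ref{t:local}.
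\end{proof}

The criterion does not involve the exponents of the primes in $N$. So if $R(\,\cdot\,,K,\Lambda)$ vanishes on the non-zero space $S_k(N)_\pi$, then it vanishes on $S_k(N^m)_\pi$ for every $m\ge1$.

\subsubsection*{Size of Fourier coefficients}
\begin{corollary}
Let $N_0$ be the product of the primes $p$ with $p\mid d$ and $p^2\mid N$. For every non-zero $f\in S_k(N)_\pi$ and every $\varepsilon>0$,
\[
\frac{|R(f,K,\Lambda)|^2}{\langle f,f\rangle}\ll_\varepsilon N^\varepsilon N_0\,(2\pi e)^{2k}k^{-2k+3/2}|d|^{k-1}\,\frac{L^N(1/2,\pi\times\AI(\Lambda^{-1}))}{L^N(1,\pi,\Ad)}.
\]
\end{corollary}

\begin{proof}
For $n\ge2$ and $a_\pi\le2n$ we have $\K_n(\xi)\le k(\xi,\xi)=2n+1-a_\pi+2\,\mathrm{Re}(\xi L'(\xi)/L(\xi))\ll n$. Also $\K_1\le\K_2$, and $\lambda_\pi\ll p^{1/2}$ when $V_1\ne0$. So $\J_n\ll n$ for $p\nmid N_0$, and $\J_n\ll p$ for $p\mid N_0$. Now apply Stirling's formula.
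\end{proof}

The factor $N_0$ has no counterpart in squarefree level. By Theorem \ref{t:local}, the local factor at a prime $p\mid N_0$ has exact order $p$ whenever it is non-zero.

\end{document}
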